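\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Mbar}{\overline{\mathbf{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fB}{\mathfrak{B}}
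\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\wt}{\tfrac{1+\epsilon}{2}}

\title[Stable $D_{1,6}$-polarized Enriques surfaces via logarithmic forms]{The KSBA compactification for $D_{1,6}$-polarized Enriques surfaces via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schaffler proved that the stable pair compactification of the moduli space of $D_{1,6}$-polarized Enriques surfaces is a finite quotient of the toric variety of the secondary polytope of the cube. We give a short proof in which no degenerate surface has to be classified. The stability of all the limits follows from convexity and one identity between logarithmic forms. The finiteness of the moduli map follows by counting units. We also recover the three boundary components, and we correct the genus of the double curve along one of them.
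\end{abstract}

\maketitle


\section{Introduction}

The theory of Koll\'ar, Shepherd-Barron, and Alexeev (KSBA) compactifies moduli spaces of pairs of log general type \cite{Kol23}, but identifying the resulting space is a separate problem. Explicit answers are known for toric pairs \cite{Ale02}, hyperplane arrangements \cite{HKT06,Ale15}, Campedelli and Burniat surfaces \cite{AP09}, Enriques surfaces of degree $2$ \cite{AEGS23}, and, up to a finite cover, log Calabi--Yau surfaces \cite{AAB24}. Here we revisit the case of $D_{1,6}$-polarized Enriques surfaces. Their periods were studied by Oudompheng \cite{Oud10} and their stable degenerations by Schaffler \cite{Sch22}. They have recently reappeared in the study of Persson surfaces \cite{FNWZ26}.

Such a surface $S$ is a $\ZZ_2^2$-cover of the sextic del Pezzo surface $\Bl_3\PP^2$, branched along two fibers $\ell_i,\ell_i'$ of each of the three conic bundles. If $R$ is the ramification divisor, then $(S,\epsilon R)$ is a crepant cover of $(\Bl_3\PP^2,\wt\sum(\ell_i+\ell_i'))$. We fix a rational number $0<\epsilon\leq\frac13$ and write $\Mbar$ for the normalized KSBA compactification of the moduli space of these pairs. Its \emph{boundary} is the locus of reducible surfaces. In the next statement, del Pezzo surfaces may have Du Val singularities.

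\begin{theorem}[Theorem~\ref{boundary} and Proposition~\ref{covers}]
\label{introboundary}
The boundary of $\Mbar$ has three irreducible components: two divisors $\mathbf{D}_1,\mathbf{D}_2$ and a curve $\mathbf{C}$. Their general points correspond, in this order, to
\begin{enumerate}
\item three del Pezzo surfaces of degree $2$, glued along three smooth rational curves, with a $2$-simplex as dual complex;
\item two weak del Pezzo surfaces of degree $1$, glued along a smooth rational curve;
\item $\PP^1\times\PP^1$ and an elliptic ruled surface, where a $(2,2)$ curve on the first is glued to a reduced elliptic fiber of the second.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{Sch22} with one correction. The double curve in (2) is said there to be elliptic, but such a union has $\chi(\mathcal{O})=2$ and is not a limit of Enriques surfaces. The elliptic curve lies on the K3 cover (see Remark~\ref{correction}).

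Theorem~\ref{introboundary} is deduced from the global description of $\Mbar$ in \cite[Theorem~1.2]{Sch22}, and our main purpose is to give a simpler proof of that description. Let $Q$ be the unit cube, $\Sym(Q)$ its symmetry group, and $\Mbar_Q$ the toric fourfold of its secondary polytope. By \cite[Theorem~1.2.15]{Ale02}, $\Mbar_Q$ is the normalized main component of the moduli space of stable toric pairs of type $Q$. Its general point is a pair $((\PP^1)^3,B)$ with $B$ of class $(1,1,1)$.

\begin{theorem}[Theorem~\ref{main}]
\label{intromain}
There is an isomorphism $\Mbar_Q/\Sym(Q)\cong\Mbar$. It takes the class of a general pair $((\PP^1)^3,B)$ to the Enriques cover of $(B,\wt\Delta|_B)$, where $\Delta$ is the toric boundary. At every other point it is given by the explicit pair of Definition~\ref{limitpair}.
\end{theorem}

The only earlier proof we know is the one in \cite{Sch22}. Its main step is to show that certain candidate limits are stable. For this the possible polytopes are sorted into four types and the corresponding surfaces into nine, whose singularities are then examined in turn. A second enumeration shows that the moduli map is finite. That proof also invokes the moduli theory of stable toric pairs, the regularity of all subdivisions of the cube, and the vanishing of a group of gluing data.

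We use none of these. If $F=\sum c_mx^m$ has degree one in each variable and $\Omega$ is the invariant volume form of the torus, then each form $c_mx^m\Omega/F$ is a wedge product of logarithmic differentials. It therefore has at most simple poles on every birational model (Lemma~\ref{dlog}). Each log discrepancy that we need is a convex combination of the resulting nonnegative numbers (Proposition~\ref{lc}). For finiteness, we recover the equation of a limit from its invertible functions, up to countably many choices (Lemma~\ref{fibers}). Apart from the existence of the KSBA moduli space, we rely only on basic toric geometry, Zariski's Main Theorem, and three standard facts recalled in \S\ref{stablepairs}.

Several ideas are borrowed. The model in $(\PP^1)^3$, the candidate limits obtained by erasing corner cuts, and the plan of comparing limits along curves as in \cite[Theorem~7.3]{GG14} all come from \cite{Sch22}. Our computation of the covers in \S\ref{enriqueslimits} also follows that paper. We prove what we need about each of these. Reading log canonicity from the position of a point in a polytope is modeled on \cite{Ale15}. For logarithmic forms and units on subvarieties of tori, see \cite{HKT06,Tev07}. Bath, Musta\c{t}\u{a}, and Walther showed by inversion of adjunction that a polynomial of degree at most one in each variable defines a log canonical pair in affine space \cite[Lemma~3.3]{BMW24}. Lemma~\ref{dlog} is a variant which keeps track of the toric boundary and of the degeneration. Its proof removes one variable at a time, as is customary for Feynman integrals \cite{Bro09}.

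In \S\ref{surfaces} we write equations for our surfaces, and in \S\ref{preliminaries} we define the two compactifications. The candidate limits are built in \S\ref{models} and shown to be stable in \S\ref{stability}. Both theorems are proved in \S\ref{structure}. We do not discuss the comparison with Hodge-theoretic compactifications in \cite[\S\S7--8]{Sch22}. The ground field is $\CC$.


\section{$D_{1,6}$-polarized Enriques surfaces and trilinear equations}
\label{surfaces}

\begin{definition}
A \emph{configuration} on $\Bl_3\PP^2$ consists of two distinct irreducible fibers $\ell_i,\ell_i'$ of each of the three conic bundles, with no three of the six curves through a point. We order neither the bundles nor the two fibers. The $\ZZ_2^2$-cover with branch divisors $\ell_i+\ell_i'$, $i=1,2,3$, in the sense of \cite{Par91}, is called a \emph{$D_{1,6}$-polarized Enriques surface}.
\end{definition}

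\begin{notation}
Let $Q=[0,1]^3$, with vertex set $V=\{0,1\}^3$ and center $o=(\frac12,\frac12,\frac12)$. Let $T\subseteq(\PP^1)^3$ be the torus with coordinates $x_1,x_2,x_3$. The toric boundary is $\Delta=\Delta_1+\Delta_2+\Delta_3$, where $\Delta_i=\{x_i=0\}+\{x_i=\infty\}$. For $c\in H=(\CC^*)^V$, let $B_c\subseteq(\PP^1)^3$ be the surface defined by
\[
F=\sum_{m\in V}c_mx^m.
\]
The group $\mathbb{G}_m^4$ acts on $H$ by rescaling $F$ and the variables, and $\Sym(Q)$ acts by permuting the coefficients. Put $\mathbf{A}=H/\mathbb{G}_m^4$. The conditions $c_{000}=c_{100}=c_{010}=c_{001}=1$ give a section of $H\to\mathbf{A}$. Let $\mathbf{U}\subseteq\mathbf{A}$ be the dense open subset where $B_c$ is smooth and each component of $\Delta$ cuts an irreducible curve on it.
\end{notation}

\begin{lemma}
\label{interior}
The assignment $c\mapsto(B_c,\Delta|_{B_c})$ is a bijection from $\mathbf{U}/\Sym(Q)$ to the set of isomorphism classes of configurations.
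\end{lemma}

\begin{proof}
By adjunction, a smooth $B_c$ is a del Pezzo surface of degree $6$ and the three projections are its conic bundles. The conditions $c_m\neq0$ say that $\Delta|_{B_c}$ has no triple point. Conversely, the conic bundles embed $\Bl_3\PP^2$ in $(\PP^1)^3$ as the closure of $x_1x_2x_3=1$, and a M\"obius transformation in each factor moves $\ell_i,\ell_i'$ to $x_i=0,\infty$.

The group $\Sym(Q)$ permutes and inverts the $x_i$, so it preserves isomorphism classes. Suppose that $c$ and $c'$ give isomorphic configurations. After acting by $\Sym(Q)$, we may assume that the isomorphism respects each of the six curves. Since $x_i$ has divisor $\ell_i-\ell_i'$, the isomorphism multiplies each $x_i$ by a constant. Hence $c=c'$ in $\mathbf{A}$.
\end{proof}

In these coordinates, the Enriques cover of $B_c$ is obtained by adjoining $\sqrt{x_1x_2}$ and $\sqrt{x_1x_3}$. Equivalently, one adjoins the monomials with exponents in
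\[
M'=\left\{m\in\tfrac12\ZZ^3\mid m_1+m_2+m_3\in\ZZ\right\}.
\]
A similar change of lattice is used in \cite[\S2.1]{AEGS23}.


\section{Preliminaries: stable pairs and the secondary fan}
\label{preliminaries}

\subsection{The compactification $\Mbar$}
\label{stablepairs}

A projective pair $(Y,\Theta)$ is \emph{stable} if it is semi-log canonical and $K_Y+\Theta$ is ample. In the following standard facts, $Y$ is normal and all boundaries are effective.
\begin{itemize}
\item[(S1)] Suppose that $K_Y$ is Cartier and $D\subseteq Y$ is a normal Cartier divisor. If $(Y,D+\Theta)$ is log canonical, so is $(D,\Theta|_D)$ \cite[Theorem~4.9]{Kol13}.
\item[(S2)] Let $Y_0$ be a fiber of a flat morphism from $Y$ to a smooth curve. If $(Y,Y_0+\Theta)$ is log canonical, then $(Y_0,\Theta|_{Y_0})$ is semi-log canonical \cite[\S2.1]{Kol23}.
\item[(S3)] Let $\pi\colon Y'\to Y$ be finite and surjective, with $Y'$ normal and $K_{Y'}+\Theta'=\pi^*(K_Y+\Theta)$. If $(Y,\Theta)$ is log canonical, so is $(Y',\Theta')$ \cite[Proposition~5.20]{KM98}.
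\end{itemize}

\begin{definition}
Stable surface pairs $(B,\wt(D_1+D_2+D_3))$ of volume $6\epsilon^2$ have a projective coarse moduli space \cite[Theorem~1.6.1]{Ale15}, \cite[Chapter~8]{Kol23}. Take its quotient by the group $S_3$ permuting the $D_i$. The pairs $(B_c,\wt\Delta|_{B_c})$ define a morphism from $\mathbf{U}$ to this quotient. Let $\mathbf{Z}$ be the closure of the image. As in \cite[\S3.2]{Sch22}, we define $\Mbar$ as the normalization of $\mathbf{Z}$.
\end{definition}

\subsection{The toric variety $\Mbar_Q$}
\label{secondary}

A function $h\colon V\to\RR$ extends to the convex function
\begin{equation}
\label{envelope}
\varphi(p)=\min\Big\{\sum_{m\in V}\lambda_mh(m)\ \Big|\ \lambda_m\geq0,\ \sum\lambda_m=1,\ \sum\lambda_mm=p\Big\}
\end{equation}
on $Q$. Its domains of linearity form a \emph{regular subdivision} $\cP$. We reserve the word \emph{cell} for the $3$-dimensional members of $\cP$. The functions $h$ inducing $\cP$ form an open cone in the vector space
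\[
L_\cP=\{g\colon V\to\RR\mid g|_{P\cap V}\text{ extends to an affine function, for each cell }P\}.
\]
Modulo affine functions, the closures of these cones form the normal fan of the secondary polytope \cite[Chapter~7]{GKZ94}. Its toric variety $\Mbar_Q$ is a normal projective compactification of $\mathbf{A}$ with an action of $\Sym(Q)$.

The orbit--cone correspondence \cite[\S3.2]{CLS11} reads as follows. The orbits are $O_\cP=H/H_\cP$, where $H_\cP$ is generated by the elements $(z^{g(m)})_{m\in V}$ with $z\in\CC^*$ and $g\in L_\cP\cap\ZZ^V$. The closure of $O_\cP$ is the union of the orbits of the regular refinements of $\cP$. Finally, consider an arc
\begin{equation}
\label{arc}
c_m=t^{h(m)}\gamma_m,\qquad\gamma_m(0)\in\CC^*.
\end{equation}
Its limit at $t=0$ is the class of $\gamma(0)$ in $O_\cP$, where $\cP$ is induced by $h$.


\section{Toric models of one-parameter families}
\label{models}

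This section presents the construction of \cite[\S4]{Sch22} in terms of the center of the cube.

\subsection{Central cells}

Let $\cP$ be a regular subdivision. We call a cell \emph{central} if it contains $o$. A \emph{corner cut} is the convex hull of a vertex of $Q$, its \emph{apex}, and the three neighboring vertices, which span its \emph{base}.

\begin{lemma}
\label{corner}
A cell which is not central is a corner cut.
\end{lemma}

\begin{proof}
There is a linear form $w$ with $w(m-o)>0$ at all vertices $m$ of the cell. After a perturbation and a symmetry, $w_1>w_2>w_3>0$ and $w_1\neq w_2+w_3$. The vertices of $Q$ with $w(m-o)>0$ are then $111$, $110$, $101$, and exactly one of $100$, $011$. With $100$ the four points would be coplanar, so the fourth vertex is $011$.
\end{proof}

For a central cell $P$, put
\[
P^\bullet=Q\cap\big(o+\RR_{\geq0}(P-o)\big).
\]
These polytopes form a subdivision $\cP^\bullet$ of $Q$. The base of a corner cut in $\cP$ is a facet of one other cell $P$. This cell is central, because a corner cut is determined by its base. Any segment from $o$ to a point of the corner cut meets the base, so the corner cut lies in $P^\bullet$. Thus $P^\bullet$ is the union of $P$ and the corner cuts based on it. In particular, it is a lattice polytope.

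The vertices lying in no central cell are exactly the apices of the corner cuts in $\cP$. The edges of $\cP^\bullet$ at an apex are edges of $Q$ ending on the base, so no edge of $\cP^\bullet$ joins two apices.

\subsection{The candidate limits}

\begin{definition}
\label{limitpair}
Consider the graded ring with basis $\chi^{(d,m)}$, where $d\geq0$ and $m\in dQ\cap\ZZ^3$. The product $\chi^{(d,m)}\chi^{(d',m')}$ is $\chi^{(d+d',m+m')}$ if $m\in dP^\bullet$ and $m'\in d'P^\bullet$ for some central cell $P$, and is zero otherwise. Its $\Proj$, denoted by $X^\bullet$, is the union of the toric threefolds $X_P^\bullet$ of the polytopes $P^\bullet$. For $c\in H$, define Cartier divisors on $X^\bullet$ by
\[
B^\bullet=\Big\{\sum_{m\text{ not an apex}}c_m\chi^{(1,m)}=0\Big\},\qquad\Delta^\bullet=\{\chi^{(2,2o)}=0\}.
\]
The \emph{pair attached to $(\cP,c)$} is $(B^\bullet,\wt\Delta^\bullet|_{B^\bullet})$. The components of $\Delta^\bullet$ correspond to the $2$-faces of $\cP^\bullet$ in $\partial Q$. We group them into three parts, one for each pair of opposite facets of $Q$.
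\end{definition}

\begin{observation}
\label{openpart}
The surface $B^\bullet$ contains no orbit of positive dimension, because no edge joins two apices. Hence $B_P=B^\bullet\cap X_P^\bullet$ is the closure of its intersection with the open orbit, which is
\[
W_P=\{F_P=0\}\subseteq T,\qquad F_P=\sum_{m\in P\cap V}c_mx^m.
\]
No variable divides $F_P$, since $\dim P=3$. As $F_P$ has degree one in each variable, its irreducible factors involve disjoint sets of variables. So no factor is repeated, and any two factors have a common zero in $T$. Thus $W_P$ is reduced and connected.
\end{observation}

\subsection{The family $(\fX,\fB)$}
\label{family}

Let $(C,0)$ be a smooth pointed curve with local parameter $t$, and let $C\setminus\{0\}\to\mathbf{U}$ be a morphism. Lift it to $H$ and write it as in \eqref{arc}. We shrink $C$ so that $t\colon C\to\mathbb{A}^1$ is \'etale and vanishes only at $0$, and so that the $\gamma_m$ are units. Let $\varphi$ and $\cP$ be induced by $h$, and let $\varphi_P$ be the affine function extending $\varphi|_P$. After extracting a root of $t$ and multiplying $F$ by a power of the new parameter, we may assume that all the $\varphi_P$ have even integer coefficients and that $\varphi(o)=0$. Define
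\[
\psi=\max\{\varphi_P\mid P\text{ is central}\}.
\]
Then $\psi\leq\varphi$, with equality exactly on the central cells. The function $\psi$ is linear along rays from $o$, so its domains of linearity in $Q$ are the $P^\bullet$.

The toric degeneration associated to $\psi$ (see \cite{Mum72} and \cite[\S2.8]{Ale02}) is
\[
\fX=\Proj_C\bigoplus_{d\geq0}\ \bigoplus_{m\in dQ\cap\ZZ^3}\mathcal{O}_C\cdot t^{d\psi(m/d)}x^m.
\]
It is the pullback under $t$ of the toric fourfold of the lattice polyhedron $\widetilde{Q}=\{(p,z)\mid p\in Q,\ z\geq\psi(p)\}$. So it is normal and Cohen--Macaulay. Its central fiber is $\fX_0=X^\bullet$, and the other fibers are $(\PP^1)^3$. The relatively ample line bundle $\mathscr{L}=\mathcal{O}_\fX(1)$ is generated by the sections $u_m=t^{\psi(m)}x^m$, $m\in V$. We need three divisors on $\fX$.
\begin{enumerate}
\item The section $F=\sum t^{h(m)-\psi(m)}\gamma_mu_m$ of $\mathscr{L}$ defines a Cartier divisor $\fB$. Its central fiber is the surface $B^\bullet$ attached to $(\cP,\gamma(0))$.
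\item The section $x_1x_2x_3$ of $\mathscr{L}^2$ defines a Cartier divisor $\fD$ with central fiber $\Delta^\bullet$. The point $(2o,0)$ lies on every lower facet of $2\widetilde{Q}$ and at lattice distance one from the other six facets. So $\fD$ is the reduced closure of $\Delta\times(C\setminus\{0\})$.
\item The form
\[
\Omega=\frac{dt}{t}\wedge\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}\wedge\frac{dx_3}{x_3}
\]
has divisor $K_\fX=-\fX_0-\fD$, which is therefore Cartier.
\end{enumerate}
Together these give
\begin{equation}
\label{logcanonicalclass}
K_\fX+\fX_0+\fB+\wt\fD=\fB-\tfrac{1-\epsilon}{2}\fD\sim_\mathbb{Q}\epsilon\mathscr{L}.
\end{equation}


\section{Proof of stability}
\label{stability}

We keep the notation of \S\ref{family}.

\subsection{An identity between logarithmic forms}

\begin{lemma}
\label{dlog}
For every $m\in V$ and every prime divisor $E$ over $\fX$,
\[
1+\ord_E\left(\frac{c_mx^m}{F}\,\Omega\right)\geq0.
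\]
\end{lemma}

\begin{proof}
Invert the variables $x_i$ with $m_i=1$. This changes $\Omega$ at most by a sign, and $F/x^m$ becomes a polynomial of the same shape with constant term $c_m$. So we may assume $m=0$.

Let $f_j$ be obtained from $F$ by setting $x_1=\dots=x_j=0$, so that $f_0=F$ and $f_3=c_{000}$. Put $g_j=(f_{j-1}-f_j)/f_{j-1}$. The numerator is $x_j$ times a nonzero function independent of $x_j$, and $f_j$ is independent of $x_j$. Hence
\[
x_j\frac{\partial\log g_j}{\partial x_j}=1-\frac{f_{j-1}-f_j}{f_{j-1}}=\frac{f_j}{f_{j-1}}.
\]
Since $g_j$ does not involve $x_1,\dots,x_{j-1}$, the Jacobian matrix is triangular and
\[
\frac{dt}{t}\wedge\frac{dg_1}{g_1}\wedge\frac{dg_2}{g_2}\wedge\frac{dg_3}{g_3}=\frac{f_1}{f_0}\,\frac{f_2}{f_1}\,\frac{f_3}{f_2}\,\Omega=\frac{c_{000}}{F}\,\Omega.
\]
Let $z$ be an equation of $E$ at its generic point. Each factor on the left is the sum of a regular form and an integer multiple of $dz/z$. So the product has at most a simple pole along $E$.
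\end{proof}

\subsection{Log discrepancies as convex combinations}

\begin{proposition}
\label{lc}
The pair $(\fX,\fX_0+\fB+\wt\fD)$ is log canonical.
\end{proposition}

\begin{proof}
Let $E$ be a prime divisor over $\fX$ and let $v=\ord_E$. Choose $n\in V$ such that $u_n$ generates $\mathscr{L}$ at the generic point of the center of $E$. There, $\fB$ and $\fD$ have equations $F/u_n$ and $x_1x_2x_3/u_n^2$. Put $p=(1-\epsilon)o+\epsilon n$, so that $\psi(p)=\epsilon\psi(n)$. By \eqref{logcanonicalclass}, the log discrepancy of $E$ is
\begin{align*}
a&=1+v(\Omega)-v(F/u_n)+\tfrac{1-\epsilon}{2}\,v(x_1x_2x_3/u_n^2)\\
&=1+v(\Omega/F)+\tfrac{1-\epsilon}{2}\,v(x_1x_2x_3)+\epsilon\,v(u_n)\\
&=1+v(\Omega/F)+\sum_{i=1}^3p_iv(x_i)+\psi(p)v(t).
\end{align*}

The point $p$ lies in a central cell. Indeed, if $n$ is not an apex, then the whole segment from $o$ to $n$ lies in one. If $n$ is an apex, then this segment reaches the base of the corner cut after one third of its length, and $\epsilon\leq\frac13$.

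Therefore $\psi(p)=\varphi(p)$. By \eqref{envelope}, there is a convex combination $p=\sum\lambda_mm$ with $\psi(p)=\sum\lambda_mh(m)$. As $v(c_m)=h(m)v(t)$, we obtain
\[
a=\sum_{m\in V}\lambda_m\left(1+v\left(\frac{c_mx^m}{F}\,\Omega\right)\right).
\]
This is nonnegative by Lemma~\ref{dlog}.
\end{proof}

\begin{theorem}
\label{stablelimit}
The morphism $(\fB,\wt\fD|_\fB)\to C$ is a family of stable pairs. Its central fiber is the pair attached to $(\cP,\gamma(0))$.
\end{theorem}

\begin{proof}
The Cartier divisor $\fB$ is Cohen--Macaulay and contains no component of $\fX_0$, so it is flat over $C$. It is smooth over $C\setminus\{0\}$, and its central fiber is generically reduced by Observation~\ref{openpart}. Hence it is regular in codimension one, and thus normal. By Proposition~\ref{lc} and (S1), the pair $(\fB,\fB_0+\wt\fD|_\fB)$ is log canonical. By (S2), the central fiber is semi-log canonical. By \eqref{logcanonicalclass} and adjunction, $K_\fB+\wt\fD|_\fB$ is $\mathbb{Q}$-Cartier and relatively ample.
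\end{proof}

Replacing $\ZZ^3$ by $M'$ in the definitions of $X^\bullet$ and $\fX$ gives a $\ZZ_2^2$-cover of each. We denote both by $\pi$.

\begin{corollary}
\label{enriqueslimit}
The stable limit of the Enriques pairs $(S,\epsilon R)$ over $C\setminus\{0\}$ has underlying surface $S^\bullet=\pi^{-1}(B^\bullet)$.
\end{corollary}

\begin{proof}
The $\varphi_P$ have even coefficients, so $\pi$ is \'etale over the open orbits of all the fibers, including $X^\bullet$. It has ramification index $2$ along $\fD$, which $\fB$ meets generically transversally. So $\fS=\pi^{-1}(\fB)$ is regular in codimension one. It is a Cartier divisor in a Cohen--Macaulay variety, and hence it is normal. If $\mathfrak{R}$ is its ramification divisor, then
\[
K_\fS+\fS_0+\epsilon\mathfrak{R}=\pi^*\big(K_\fB+\fB_0+\wt\fD|_\fB\big).
\]
This divisor is relatively ample, and we conclude by (S3) and (S2).
\end{proof}


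\section{Structure of the KSBA compactification}
\label{structure}

\subsection{The isomorphism $\Mbar_Q/\Sym(Q)\cong\Mbar$}

\begin{lemma}
\label{fibers}
Let $\cP$ be a regular subdivision.
\begin{enumerate}
\item Up to isomorphism, the pair attached to $(\cP,c)$ depends only on the class of $c$ in $O_\cP$.
\item At most countably many points of $O_\cP$ give the same pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g\in L_\cP\cap\ZZ^V$, and let $g_P$ be the affine function extending $g|_{P\cap V}$. A positive multiple of $g$ defines the same subgroup of $H$, so we may assume that the $g_P$ have integer coefficients. For central cells $P$ and $P'$, the functions $g_P$ and $g_{P'}$ agree on the affine span of $P\cap P'$, which contains $P^\bullet\cap P'^\bullet$. So for $z\in\CC^*$ the rule
\[
\chi^{(d,m)}\mapsto z^{dg_P(m/d)}\chi^{(d,m)},\qquad m\in dP^\bullet,
\]
defines an automorphism of $X^\bullet$ preserving each orbit. In the equation of $B^\bullet$ it replaces $c_m$ by $z^{g(m)}c_m$. These substitutions generate $H_\cP$.

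(2) Fix the abstract pair, and let $P$ be a central cell. By Observation~\ref{openpart}, $W_P$ is obtained from $B^\bullet$ by removing $\Delta^\bullet|_{B^\bullet}$ and some irreducible components. So there are finitely many possibilities for this open subset.

The embedding $W_P\subseteq T$ is given by three units. Since $W_P$ is reduced and connected, a unit is determined up to a constant by its divisors on normal projective models of the components. These divisors are supported on the finitely many curves at infinity. Hence there are countably many possible embeddings up to translation in $T$. The image determines $F_P$ up to a scalar. So there are countably many possibilities for the class of $(c_m)_{m\in P\cap V}$ in $(\CC^*)^{P\cap V}/\mathbb{G}_m^4$.

If $P$ is not central, then it is a simplex by Lemma~\ref{corner}, and this quotient is a point. Finally, the homomorphism of tori
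\[
O_\cP\longrightarrow\prod_{P\text{ a cell}}(\CC^*)^{P\cap V}/\mathbb{G}_m^4
\]
is injective on Lie algebras by the definition of $L_\cP$. So it has finite fibers.
\end{proof}

\begin{theorem}
\label{main}
There is a morphism $\Mbar_Q\to\mathbf{Z}$ sending the class of $c$ in $O_\cP$ to the pair attached to $(\cP,c)$. It induces an isomorphism $\Mbar_Q/\Sym(Q)\cong\Mbar$.
\end{theorem}

\begin{proof}
Let $\Gamma\subseteq\Mbar_Q\times\mathbf{Z}$ be the closure of the graph of $\mathbf{U}\to\mathbf{Z}$. Every point of $\Gamma$ is the limit of a punctured curve in $\mathbf{U}$. By \S\ref{secondary} and Theorem~\ref{stablelimit}, its first coordinate is the class of $\gamma(0)$ in $O_\cP$, and its second is the pair attached to $(\cP,\gamma(0))$. So the proper birational morphism $\Gamma\to\Mbar_Q$ is injective by Lemma~\ref{fibers}(1). Since $\Mbar_Q$ is normal, it is an isomorphism by Zariski's Main Theorem. This gives the morphism $\Mbar_Q\to\mathbf{Z}$.

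Its fibers are countable by Lemma~\ref{fibers}(2), and so they are finite. By Lemma~\ref{interior}, it is $\Sym(Q)$-invariant and injective on $\mathbf{U}/\Sym(Q)$. Thus $\Mbar_Q/\Sym(Q)\to\mathbf{Z}$ is a finite birational morphism from a normal variety. In other words, it is the normalization of $\mathbf{Z}$.
\end{proof}

With Corollary~\ref{enriqueslimit}, this proves Theorem~\ref{intromain}.

\subsection{The components of the boundary}

Let $\cP_1$ be the subdivision of $Q$ into three square pyramids defined by $-\min(p_1,p_2,p_3)$. Let $\cP_2$ be the subdivision into two triangular prisms defined by $|p_1+p_2-1|$. They are pulled back from a plane fan with three rays and from a line with two rays. In both cases, the piecewise affine functions modulo the affine ones form a space of dimension one. So the closures of $O_{\cP_1}$ and $O_{\cP_2}$ are divisors. Their images $\mathbf{D}_1,\mathbf{D}_2\subseteq\Mbar$ are distinct irreducible divisors by Theorem~\ref{main}.

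Let $\mathbf{C}\subseteq\Mbar$ be the closure of the image of the curve in $\mathbf{A}$ given by
\begin{equation}
\label{curveC}
F=(x_1-1)(1+x_2+x_3+\lambda x_2x_3),\qquad\lambda\in\CC^*.
\end{equation}

\begin{theorem}
\label{boundary}
The irreducible components of the boundary of $\Mbar$ are $\mathbf{D}_1$, $\mathbf{D}_2$, and $\mathbf{C}$. Moreover, $\mathbf{D}_1\cap\mathbf{C}=\emptyset$.
\end{theorem}

\begin{proof}
A refinement of $\cP_1$ or $\cP_2$ has several central cells, and \eqref{curveC} is reducible. So the three loci lie in the boundary, as long as the two ends of \eqref{curveC} do. At these ends $h(m)=\pm m_2m_3$, which cuts $Q$ into two prisms. Hence they lie in $\mathbf{D}_2$ and not in $\mathbf{D}_1$. The other points of $\mathbf{C}$ lie in $\mathbf{A}/\Sym(Q)$, which meets neither divisor.

It remains to show that there are no other boundary points. Suppose that $B^\bullet$ is reducible, and let $G$ be the face of $\cP$ with $o$ in its relative interior.

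\emph{Case $\dim G=3$.} Then $G$ is the only central cell, so $F_G$ is reducible. Up to symmetry, $F_G=(\alpha+\beta x_1)q(x_2,x_3)$. As $o$ is interior to $G$, the polynomial $q$ has all four terms. Thus $G=Q$, and $F$ can be rescaled to \eqref{curveC}.

\emph{Case $\dim G=2$.} The plane of $G$ contains exactly four vertices, the endpoints of two long diagonals. All four belong to $G$, since $o$ is in its relative interior. So $G$ is a rectangle which cuts $Q$ into two prisms, and $\cP$ refines $\cP_2$ up to symmetry.

\emph{Case $\dim G=1$.} Then $G$ is a long diagonal. Projection along it sends the other six vertices to a regular hexagon. Each $2$-face containing $G$ is a triangle spanned by $G$ and one of these vertices. The angle between consecutive triangles is less than $\pi$, so it is $\pi/3$ or $2\pi/3$. If two triangles are opposite, then they form a rectangle as in the previous case. Otherwise there are at most three, so there are exactly three and all angles are $2\pi/3$. Then $\cP$ refines $\cP_1$ up to symmetry.
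\end{proof}

\begin{remark}
The same three cases give the smaller strata. For $\dim G=3$, the surface \eqref{curveC} acquires a third component at $\lambda=1$.

For $\dim G=2$, take $\cP^\bullet=\cP_2$ and write the equation of $B^\bullet$ as $\sum q_{ij}(x_3)x_1^ix_2^j$. The double curve breaks when $q_{10}$ and $q_{01}$ are proportional. The surface in one prism breaks into $\PP^2$ and $\PP^1\times\PP^1$ when $q_{00}$, respectively $q_{11}$, is proportional to them as well. Imposing these conditions in turn gives strata of dimensions $3,2,1,0$.

For $\dim G=1$, an angle $\pi/3$ gives a tetrahedron with $B_P\cong\PP^2$, and an angle $2\pi/3$ gives a pyramid with $B_P\cong\PP^1\times\PP^1$. In units of $\pi/3$, the cyclic sequences of angles are $222$, $1122$, $1212$, $11112$, $111111$. A sequence of length $k$ gives a stratum of dimension $6-k$.
\end{remark}

\subsection{The degenerate Enriques surfaces}
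\label{enriqueslimits}

\begin{proposition}
\label{covers}
At the general points of $\mathbf{D}_1$, $\mathbf{D}_2$, and $\mathbf{C}$, the surface $S^\bullet$ is as described in Theorem~\ref{introboundary}.
\end{proposition}

\begin{proof}
Let $P$ be a cell of $\cP_1$ or $\cP_2$, and let $c$ be general. Then $S_P=\pi^{-1}(B_P)$ is a general member of an ample base point free linear system on a toric threefold, so it is normal and irreducible. The Galois group of $S_P\to B_P$ is $\ZZ_2^3/\langle(1,1,1)\rangle$. The inertia group along a curve is generated by the class of its vector of orders $(\ord x_1,\ord x_2,\ord x_3)$. Let $\Theta_i$ be the sum of the curves for which this is the class of the $i$-th basis vector.

In both cases below, $B_P$ is smooth and $\Theta=\Theta_1+\Theta_2+\Theta_3$ has simple normal crossings. Over a crossing $uv=0$, the cover is $r^2=u$, $s^2=v$ if the two branches belong to different $\Theta_i$. Otherwise it consists of two copies of $r^2=uv$. Thus $S_P$ has only $A_1$ singularities and $K_{S_P}\sim_\mathbb{Q}\pi^*(K_{B_P}+\frac12\Theta)$. The reduced preimage of a component of $\Theta_i$ is a smooth double cover of it, branched where it meets $\Theta-\Theta_i$.

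(1) The three pyramids are equivalent under $\Sym(Q)$. Take $P=Q\cap\{p_3\leq p_1,p_2\}$, and rescale so that $F_P=q(x_1,x_2)-x_1x_2x_3$. Then $X_P^\bullet$ is a quadric cone, and $B_P$ is a hyperplane section missing the vertex. So $B_P\cong\PP^1\times\PP^1$, with coordinates $x_1,x_2$. From $x_3=q/(x_1x_2)$ we find
\begin{gather*}
\Theta_1=\{x_1=\infty\}+\{x_2=0\},\qquad\Theta_2=\{x_2=\infty\}+\{x_1=0\},\\
\Theta_3=\{q=0\}.
\end{gather*}
Each has class $(1,1)$. Hence $-K_{S_P}\sim_\mathbb{Q}\frac12\pi^*(1,1)$ is ample of degree $2$. The double curves of $B^\bullet$ on $B_P$ are $x_1=0$ and $x_2=0$. The cover of each has two branch points, so it is rational. The two curves meet at the only triple point of $B^\bullet$. This point lies in $\Theta_1\cap\Theta_2$, so it has a single preimage. The dual complex is therefore a $2$-simplex.

(2) Take $P=Q\cap\{p_1+p_2\leq1\}$. Then $X_P^\bullet=\PP^2\times\PP^1$ and $F_P=l_0-x_3l_1$, where $l_0,l_1$ are affine linear in $x_1,x_2$. So $B_P$ is the blow up of $\PP^2$ at $l_0=l_1=0$. The double curve of $B^\bullet$ is the line at infinity $\Lambda$, whose vector of orders is $(-1,-1,0)$. Therefore
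\[
\Theta_1=\{x_1=0\},\qquad\Theta_2=\{x_2=0\},\qquad\Theta_3=\Lambda+\Phi_0+\Phi_1,
\]
where $\Phi_j$ is the strict transform of $l_j=0$. We have $K_{B_P}\sim-2\Lambda-\Phi_0$ and $\Theta\sim3\Lambda+2\Phi_0$. Hence $-K_{S_P}\sim_\mathbb{Q}\frac12\pi^*\Lambda$ is nef and big of degree $1$. The double curve of $S^\bullet$ is a double cover of $\Lambda$ with $\Lambda\cdot(\Theta_1+\Theta_2)=2$ branch points, so it is rational.

(3) Put $x_i=y_i^2$ in \eqref{curveC}. Then $S^\bullet$ is the quotient by $\iota\colon y\mapsto-y$ of
\[
\big(\{\pm1\}\times\PP^1\times\PP^1\big)\cup\big(\PP^1\times E\big),\qquad E=\{1+y_2^2+y_3^2+\lambda y_2^2y_3^2=0\}.
\]
For general $\lambda$, the $(2,2)$ curve $E$ is smooth and $\iota$ acts freely on it. The two copies of $\PP^1\times\PP^1$ are exchanged. The surface $(\PP^1\times E)/\iota$ is ruled over the elliptic curve $E/\iota$, and $x_1$ defines an elliptic fibration on it. Its fiber over $x_1=1$ is a reduced copy of $E$, and the two components are glued along this curve.
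\end{proof}

\begin{remark}
\label{correction}
The genus in (2) can be checked independently. Two weak del Pezzo surfaces glued along a smooth curve of genus $g$ have $\chi(\mathcal{O})=1+1-(1-g)=1+g$. A flat limit of Enriques surfaces has $\chi(\mathcal{O})=1$, which forces $g=0$. On the K3 cover, defined by the lattice $\frac12\ZZ^3$, the double curve is a connected $\ZZ_2^2$-cover of $\Lambda$ with four branch points. That curve has genus one.
\end{remark}


\end{document}
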